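\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IF}{\mathbb F}
\newcommand{\IK}{\mathbb K}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\ZFA}{\mathbf{ZFA}}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\ACfin}{\mathbf{AC}^{\mathrm{fin}}_{\omega}}
\newcommand{\DC}{\mathbf{DC}}
\newcommand{\HB}{\mathbf{HB}}
\newcommand{\BPI}{\mathbf{BPI}}
\newcommand{\I}{\mathbf I}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
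\theoremstyle{remark}
\newtheorem{remark}{Remark}


\begin{document}
\title[Independence of the Ingleton and Hahn-Banach axioms]{The Ingleton axioms for well-orderable fields and the Hahn-Banach axiom are independent in $\ZF$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morillon proved that in set theory with atoms, the Hahn-Banach axiom and its ultrametric analogue, Ingleton's axiom, do not imply the Axiom of Choice. We prove this in $\ZF$, without atoms, for all well-orderable spherically complete fields at once. Moreover, the residue characteristics in which Ingleton's axiom holds for these fields can be prescribed arbitrarily, and so can the truth value of the Hahn-Banach axiom. Conversely, we show in $\ZF$ that for local fields, and for fields with a well-orderable power set, Ingleton's axiom depends only on the residue characteristic. This answers questions raised by Morillon.
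\end{abstract}

\maketitle

\section{Introduction}
We write $\ZFA$ for the variant of $\ZF$ with atoms, $\AC$ for the Axiom of Choice, $\DC$ for Dependent Choices, $\BPI$ for the Boolean prime ideal axiom, and $\ACfin$ for choice from sequences of nonempty finite sets (see \cite{Je73}).

Call \emph{scalar field} either a spherically complete ultrametric valued field (the absolute value may be trivial), or the field $\IR$ with its usual absolute value. Semi-norms over an ultrametric field are always assumed to be ultrametric. Each scalar field $\IK$ gives a consequence of $\AC$:

\smallskip
\noindent $\I_{\IK}$: \emph{``If $N$ is a semi-norm on a $\IK$-vector space $E$, every linear form $f$ on a subspace of $E$ with $|f|\le N$ extends to a linear form on $E$ with the same bound.''}
\smallskip

\noindent Thus $\I_{\IR}$ is the Hahn-Banach axiom $\HB$, and the other statements are the Ingleton axioms \cite{Ing52}. The \emph{place} $\pl(\IK)$ of an ultrametric scalar field is the characteristic of its residue field, and we set $\pl(\IR)=\infty$. The places are therefore $0$, $\infty$ and the prime numbers.

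Van Rooij \cite{Rooij} asked whether the Ingleton axioms together imply $\AC$. Morillon \cite{Mo19} gave a negative answer in $\ZFA$: they all hold, with $\HB$ and the Krein-Milman axiom, in a permutation model of Levy \cite{Levy62} where $\ACfin$ fails. Her proof goes through the axiom of Multiple Choice, which implies $\AC$ when there are no atoms.

The results that we know of in $\ZF$ concern $\IR$ and the fields with a compact unit ball. For these fields $\I_{\IK}$ follows from $\BPI$ (see \cite{Rooij}, and \cite{HT13} for finite fields), which does not imply $\AC$ \cite{HL71}. Pincus \cite{Pi72} proved that $\HB$ does not imply $\BPI$. K\'atay, T\'oth and Vidny\'anszky \cite{KTV} built a model of $\ZF+\neg\BPI$ satisfying the compactness principle for each finite structure with a cyclic polymorphism; this covers $\I_{\IK}$ for finite fields $\IK$. In \cite{Mo17}, Morillon asks whether the axiom for a single infinite trivially valued field can imply $\AC$ in $\ZF$. In \cite[Section~3.4]{Mo19}, she asks how the axioms $\I_{\IK}$ are related: for example, whether $\I_{\IQ_p}$ and $\I_{\IQ_q}$ are equivalent, and whether the $\I_{\IQ_p}$ together imply $\HB$ or the axiom for the trivially valued field $\IQ$.

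Our main result (see Theorem~\ref{theo:main}) is the following.
\begin{quote}
\emph{For every set $S$ of places, there is a model of $\ZF+\neg\ACfin$ in which $\IR$ is well-orderable and in which, for every well-orderable scalar field $\IK$, the axiom $\I_{\IK}$ holds if and only if $\pl(\IK)\in S$.}
\end{quote}
The model can be made to agree with a model of $\ZFC$ up to any prescribed rank. Its well-orderable fields then include all the usual ones, such as the local fields and the spherical completions of the fields $\IC_p$. Taking for $S$ the set of all places, we obtain Morillon's theorem on the Ingleton and Hahn-Banach axioms without atoms, for well-orderable fields. When $0,\infty\in S$, we can replace $\neg\ACfin$ by $\DC+\neg\AC$. Some restriction on the fields is needed in these models (Remark~\ref{rem:sharp}), and we do not consider the Krein-Milman axiom.

We also prove in $\ZF$ (see Theorem~\ref{theo:prime}) that $\I_{\IK}$ depends only on $\pl(\IK)$ if $\IK$ has a compact unit ball or a well-orderable power set. The two theorems determine all the implications between the axioms for the prime fields, the local fields and $\IR$ (Corollary~\ref{coro:relations}).

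Section~\ref{sec:prelim} recalls the link between $\I_{\IK}$ and limits along filters, and Section~\ref{sec:prime} contains Theorem~\ref{theo:prime}. In Section~\ref{sec:groups} we build, for each place, a permutation group which has invariant means at all the other places but not at this one. Section~\ref{sec:transfer} turns such groups into models of $\ZF$, and Section~\ref{sec:main} concludes.

\section{Preliminaries on means and limits}\label{sec:prelim}
\subsection{Admissible sets}
Let $\IK$ be a scalar field and let $(E,N)$ be a semi-normed $\IK$-vector space. A set $R\subseteq E\times\IK$ is \emph{admissible} if
\[\Big|\sum c_i\lambda_i\Big|\le N\Big(\sum c_ix_i\Big)\]
for all finite families of pairs $(x_i,\lambda_i)\in R$ and scalars $c_i$. Equivalently, $R$ is included in the graph of a linear form defined on a subspace and dominated by $N$. A \emph{solution} of $R$ is such a form defined on all of $E$. So $\I_{\IK}$ says that every admissible set has a solution.

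The one-step lemmas of Hahn-Banach and Ingleton, which extend a dominated form to one more dimension, hold in $\ZF$ (see \cite[Lemmas~1 and~2]{Mo19} and \cite[Section~4]{Mo17}). Hence solutions exist in $\ZF$ when $E$ and $\IK$ are well-orderable.

\subsection{Limits along a filter}
Let $\ell^\infty(Z,\IK)$ be the space of bounded functions $Z\to\IK$, with the uniform norm. A \emph{mean} on a subspace $B$ containing the constants is a linear form $m$ with $m(1)=1$ and $|m(u)|\le\|u\|$. If $W$ is a subspace of $B$ such that
\begin{equation}\label{eq:dist}
\|1-w\|\ge 1\quad\text{for all } w\in W,
\end{equation}
then $\{(1,1)\}\cup(W\times\{0\})$ is admissible, and its solutions are the means vanishing on $W$.

A \emph{$\IK$-limit} along a proper filter $\mathcal F$ on $Z$ is a mean on $\ell^\infty(Z,\IK)$ which vanishes on every function that is zero on some member of $\mathcal F$. If $m$ is such a limit and $|u|\le t$ on a member of $\mathcal F$, then $|m(u)|\le t$.

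\begin{lemma}[{\cite{Lu69}, \cite[Section~4]{Mo17}}]\label{lem:limit}
In $\ZF$, $\I_{\IK}$ holds if and only if there is a $\IK$-limit along every proper filter.
\end{lemma}
\begin{proof}
The direct implication follows from \eqref{eq:dist}. Conversely, let $R\subseteq E\times\IK$ be admissible, and let $Z$ be the set of dominated linear forms on subspaces of $E$ which contain $R$. By the one-step lemma, the sets $Z_x=\{z\in Z:x\in\dom z\}$ generate a proper filter. Let $m$ be a limit along it. Put $u_x(z)=z(x)$ on $Z_x$ and $u_x=0$ elsewhere. Then $x\mapsto m(u_x)$ is a solution.
\end{proof}

\section{In $\ZF$, the Ingleton axiom of a local field depends only on its place}\label{sec:prime}
\subsection{$\I_{\IF_p}$ implies the existence of $p$-adic measures}
Let $\mathcal F$ be a proper filter on $Z$. An \emph{$\mathcal F$-measure} with values in a ring is a finitely additive function $\nu$ on $\mathcal P(Z)$ such that $\nu(Y)=1$ for every $Y\in\mathcal F$.

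\begin{lemma}\label{lem:measure}
In $\ZF$, $\I_{\IF_p}$ implies that for every proper filter $\mathcal F$ there is an $\mathcal F$-measure with values in $\IZ_p$.
\end{lemma}
\begin{proof}
First, $\I_{\IF_p}$ solves every finitely solvable system of linear equations over $\IF_p$. Indeed, the pairs (left side, right side) form an admissible set for the trivial norm on the vector space having the unknowns as a basis.

Let $n\ge0$, let $\nu$ be an $\mathcal F$-measure with values in $\IZ/p^n\IZ$, and let $\tilde\nu$ be its lift to $\{0,\dots,p^n-1\}$. For $\xi:\mathcal P(Z)\to\IF_p$, the statement that $\tilde\nu+p^n\xi$ is an $\mathcal F$-measure modulo $p^{n+1}$ is a system $\Sigma_{n,\nu}$ of linear equations in the values of $\xi$. This system is finitely solvable. For, given a finite subalgebra of $\mathcal P(Z)$, let $Y$ be its smallest member in $\mathcal F$; give mass $0$ to the atoms outside $Y$, and lift the masses of the other atoms so that their sum is $1$.

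Now solve the disjoint union of all the systems $\Sigma_{n,\nu}$. This selects a lift of every $\mathcal F$-measure modulo $p^n$, for every $n$. Starting from $n=0$, recursion gives a coherent sequence of measures, that is, a measure with values in $\IZ_p$.
\end{proof}

\subsection{Reduction to the prime field}
For an ultrametric scalar field $\IK$, put $O=\{x:|x|\le1\}$ and $\mathfrak M=\{x:|x|<1\}$. If $\pl(\IK)$ is a prime $p$, then $|p|<1$, so completeness gives a canonical ring morphism $\IZ_p\to O$.

\begin{theorem}[$\ZF$]\label{theo:prime}
Let $\IK$ be an ultrametric scalar field, and let $\IF$ be the prime field of $O/\mathfrak M$, with the trivial absolute value. If $O$ is compact, or if $\mathcal P(\IK)$ is well-orderable, then $\I_{\IK}\Leftrightarrow\I_{\IF}$.
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem:limit}. Let $\mathcal F$ be a proper filter on $Z$.

$\Rightarrow$ Let $m$ be a $\IK$-limit along $\mathcal F$. Suppose that $\IF=\IF_p$. Under either hypothesis $O/\mathfrak M$ is well-orderable, so it has an $\IF_p$-linear form $l$ with $l(1)=1$. Lift each $u:Z\to\IF_p$ to $\tilde u:Z\to\{0,\dots,p-1\}\subseteq O$. Then $u\mapsto l(m(\tilde u)+\mathfrak M)$ is an $\IF_p$-limit. If $\IF=\IQ$, then $O$ is not compact, so $\IK$ is well-orderable. As $\IQ\subseteq O$, it suffices to compose $m$ with a $\IQ$-linear retraction of $\IK$ onto $\IQ$.

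$\Leftarrow$ If $\IF=\IF_p$, fix an $\mathcal F$-measure $\nu$ with values in $\IZ_p$.

Suppose first that $O$ is compact, so that $\IF=\IF_p$. Let $u:Z\to O$ and $0<\varepsilon<1$. The sums $\sum_b\nu(u^{-1}[b])c_b$, where $b$ runs over the finitely many closed balls of radius $\varepsilon$ in $O$ and $c_b\in b$, all lie in one ball of radius $\varepsilon$. As $\varepsilon$ varies, these balls form a chain with a single common point $m(u)$. Passing to common refinements of partitions shows that $m$ is $O$-linear, and $|m(u)|\le\|u\|$. By homogeneity, $m$ extends to a $\IK$-limit along $\mathcal F$.

Suppose now that $\IK$ is infinite and that $\mathcal P(\IK)$ is well-orderable. Let $C=\IQ$ if $\IF=\IQ$, and $C=\IZ[1/p]/\IZ$ if $\IF=\IF_p$. Since $C$ is countable and divisible and $\IK$ is well-orderable, there is an additive map $\chi:\IK\to C$ which vanishes on $\mathfrak M$ but not at $1$. For $u\in\ell^\infty(Z,\IK)$ we define $\int\chi\circ u\in C$ as follows. If $\IF=\IQ$, we use a fixed $\IF$-limit along $\mathcal F$. If $\IF=\IF_p$, then $\chi\circ u$ is killed by a power of $p$, so it takes finitely many values in the $\IZ_p$-module $C$, and we integrate it against $\nu$. Let
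\[W=\Big\{u\in\ell^\infty(Z,\IK):\int\chi\circ(cu)=0\text{ for all }c\in\IK\Big\}.\]
This is a $\IK$-subspace, and it contains the functions which vanish on a member of $\mathcal F$. It satisfies \eqref{eq:dist}, because $\|1-w\|<1$ implies that $\chi\circ w$ is the nonzero constant $\chi(1)$. The quotient $\ell^\infty(Z,\IK)/W$ injects into $C^{\IK}$, so it is well-orderable. It therefore has a linear form which sends the class of $1$ to $1$ and is dominated by the quotient semi-norm. This is the required limit.
\end{proof}

\section{Groups which are amenable at every place but one}\label{sec:groups}
In this section we work in $\ZFC$.

\subsection{Invariant means}
From now on, \emph{small} means either ``finite'' throughout or ``at most countable'' throughout. The second meaning is used only to obtain $\DC$.

Let $\Gamma$ be a group of permutations of a set $A$, and let $\Gamma_s$ be the pointwise stabilizer of $s\subseteq A$. If $\Gamma$ acts on a set $Z$, it acts on functions by $(\gamma u)(z)=u(\gamma^{-1}z)$. We denote by $B(Z,\IK)$ the space of bounded functions $Z\to\IK$ which are fixed by $\Gamma_s$ for some small $s$. Say that $\Gamma$ is \emph{$\IK$-amenable} if $B(\Gamma,\IK)$, for the action by left multiplication, has an invariant mean. For locally compact groups, ultrametric invariant means were studied by Schikhof \cite{Sch75}; see also \cite{FF}.

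\begin{lemma}\label{lem:amen}
Let $\IK$ be a scalar field.
\begin{enumerate}
\item\label{it:co} If $L\le\Gamma$ is $\IK$-amenable and $B(\Gamma/L,\IK)$ has an invariant mean, then $\Gamma$ is $\IK$-amenable.
\item\label{it:sum} A direct sum $\bigoplus_{i\in I}\Gamma^i$ of $\IK$-amenable groups, acting on the disjoint union of their sets, is $\IK$-amenable.
\item\label{it:open} If $\Gamma$ is $\IK$-amenable and $s$ is small, then $\Gamma_s$ is $\IK$-amenable.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:co} Let $m_L$ be an invariant mean for $L$, and put $(P_Lu)(g)=m_L(l\mapsto u(gl))$. Then $P_L:B(\Gamma,\IK)\to B(\Gamma/L,\IK)$ is linear and $\Gamma$-equivariant, fixes the constants, and does not increase norms. Compose it with the given mean.

\eqref{it:sum} For a finite set $F\subseteq I$, apply the operators $P_{\Gamma^i}$, $i\in F$, one after the other, and evaluate at the identity. Since the factors commute, this gives a mean $m_F$ which is invariant under $\bigoplus_{i\in F}\Gamma^i$. Take a $\IK$-limit of $m_F(u)$ as $F$ increases.

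\eqref{it:open} Using coset representatives, choose $r:\Gamma\to\Gamma_s$ with $r(hg)=hr(g)$ for $h\in\Gamma_s$. If $m$ is an invariant mean for $\Gamma$, then $u\mapsto m(u\circ r)$ is one for $\Gamma_s$.
\end{proof}

In the rest of this section, small means finite. Say that $\Gamma$ is \emph{Ramsey} if for every finite-valued function $w$ on $\Gamma$ fixed by some $\Gamma_s$, and every finite $F\subseteq\Gamma$, there is $g$ such that $w$ is constant on $Fg$. For the automorphism group of a countable structure, this is equivalent to extreme amenability \cite[Section~4]{KPT}.

\begin{lemma}\label{lem:ramsey}
A Ramsey group is $\IK$-amenable for every scalar field $\IK$.
\end{lemma}
\begin{proof}
It suffices to check \eqref{eq:dist} for finite sums $w=\sum_i(\gamma_iu_i-u_i)$. Let $F$ consist of the identity and the $\gamma_i^{-1}$. If $\IK=\IR$, apply the Ramsey property to finite-valued approximations of the tuple $(u_i)$. This gives points $g$ where $w(g)$ is arbitrarily close to $0$, whence $\|1-w\|\ge1$.

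If $\IK$ is ultrametric, choose an additive map $\chi:\IK\to\IR/\IZ$ which vanishes on $\mathfrak M$ but not at $1$. Approximating $(\chi\circ u_i)$ in the same way, we find points $g$ where $\chi(w(g))$ is arbitrarily close to $0$. But $\|1-w\|<1$ would give $\chi(w(g))=\chi(1)$ for all $g$.
\end{proof}

\begin{proposition}\label{prop:groups}
For each place $v$, there is a countable structure $A^v$ whose automorphism group $\Gamma^v$ has the following properties, for every scalar field $\IK$.
\begin{enumerate}
\item If $\pl(\IK)\ne v$, then $\Gamma^v$ is $\IK$-amenable.
\item If $\pl(\IK)=v$, then $B(A^v,\IK)$ has no invariant mean.
\end{enumerate}
\end{proposition}

The next three subsections give the proof.

\subsection{A prime place: the cyclic group}
As in Levy's model, let $\Gamma^p=\IZ/p\IZ$ act on a directed cycle $A^p$ of length $p$. If $\pl(\IK)\ne p$, the arithmetic mean has norm $1$. If $\pl(\IK)=p$, an invariant mean would give each singleton the same mass $c$, with $|c|\le1$ and $pc=1$. This is impossible since $|p|<1$.

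\subsection{The place $\infty$: a tree}
Let $A^\infty$ be the tree in which every vertex has countably infinitely many neighbours. Colour its vertices black and white alternately, and order the neighbours of each vertex like $\IQ$. Let $\Gamma=\Gamma^\infty$ be the group of tree automorphisms which preserve the colours and these orders. By back and forth, every isomorphism between finite subtrees (with their colours and orders) extends to an element of $\Gamma$.

\subsubsection{There is no real mean}
For adjacent vertices $a,b$, let $H_{ab}$ be the set of vertices closer to $b$ than to $a$. For fixed $a$, these infinitely many sets are disjoint and are permuted transitively by $\Gamma_{\{a\}}$. So an invariant real mean gives them mass $0$. This is absurd, since $H_{ab}$ and $H_{ba}$ partition the tree.

\subsubsection{There are ultrametric means}
Let $L$ be the stabilizer of a black vertex, and let $L^{(r)}$ be the group which it induces on the ball of radius $r$ around this vertex. The kernel of the surjection $L^{(r+1)}\to L^{(r)}$ is a power of $\Aut(\IQ,<)$. The group $\Aut(\IQ,<)$ is extremely amenable \cite{Pe98}, and extreme amenability is preserved by products and extensions \cite[Lemma~6.7]{KPT}. So each $L^{(r)}$ is Ramsey. A function on $L$ fixed by some $L_s$ factors through some $L^{(r)}$, hence $L$ is Ramsey.

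Let $\IK$ be ultrametric. By Lemmas~\ref{lem:amen} and~\ref{lem:ramsey}, it remains to find an invariant mean on $B(\Gamma/L,\IK)$, where $\Gamma/L$ is the set of black vertices. Let $u$ be fixed by $\Gamma_s$, where $s$ is a finite subtree containing a black vertex. A \emph{gap} of $s$ is the set of all neighbours of a white vertex $w\in s$ which lie strictly between two consecutive neighbours of $w$ in $s$. Each gap is an orbit of $\Gamma_s$, so $u$ is constant on it. Put
\[m(u)=\sum_{b\in s\text{ black}}u(b)-\sum_{g\text{ gap of }s}u(g).\]
Adding a white leaf to $s$ changes neither sum. Adding a black leaf $b$ either splits a gap in two or creates a new outer gap. In both cases the gaps concerned lie in the $\Gamma_s$-orbit of $b$, so both sums increase by $u(b)$. Thus $m(u)$ does not depend on $s$, and it follows that $m$ is linear and invariant. Taking for $s$ a single vertex gives $m(1)=1$. Finally $|m(u)|\le\|u\|$ by the ultrametric inequality.

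\subsection{The place $0$: a generic rational cocycle}
For a function $z:s\to\IQ$ and an antisymmetric function $y:s^2\to\IQ$, write
\[\delta z(a,b)=z(b)-z(a),\qquad \delta y(a,b,d)=y(a,b)+y(b,d)+y(d,a).\]
Then $\delta y=0$ if and only if $y$ is of the form $\delta z$. Let $(A^0,<,y)$ be the Fra\"iss\'e limit of the finite linearly ordered sets with an antisymmetric function into $\IQ$, and let $L$ be its automorphism group. For each finite set of colours, the finite linearly ordered sets with coloured pairs form a Ramsey class \cite{AH78,NR77}. As a finite substructure uses only finitely many rationals, $L$ is Ramsey.

Put $c=\delta y$ and $\Gamma=\Gamma^0=\Aut(A^0,<,c)$. For a nonempty finite set $s\subseteq A^0$, let $T(s)$ be the set of \emph{primitives} of $c$ on $s$, that is, of antisymmetric $y':s^2\to\IQ$ with $\delta y'=c\res s$. The map $z\mapsto y\res s+\delta z$ identifies $T(s)$ with the quotient $\IQ^s/\IQ$ of $\IQ^s$ by the constants. In particular, a primitive on $s$ extends to any larger finite set. So $(A^0,<,c)$ inherits the one-point extension property from $(A^0,<,y)$, and its finite partial automorphisms extend to elements of $\Gamma$.

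\subsubsection{There is no mean at the place $0$}
If $\pl(\IK)=0$, then $\IQ\subseteq O$, so the functions $u_{ab}=c(\cdot,a,b)$ belong to $B(A^0,\IK)$. Since $\Gamma$ is transitive on pairs $a<b$, an invariant mean would give the same value $\lambda$ to all $u_{ab}$ with $a<b$. But $u_{ab}+u_{bd}-u_{ad}$ is the constant $c(a,b,d)$. Hence $c(a,b,d)=\lambda$ for all $a<b<d$, which is false.

\subsubsection{There is a real mean}
At the other places, we again need only an invariant mean on $B(\Gamma/L,\IK)$. To $g\in\Gamma$ associate the primitive $(a,b)\mapsto y(g^{-1}a,g^{-1}b)$ on $s$. By homogeneity of the two structures, this identifies the double cosets $\Gamma_sgL$ with the elements of $T(s)$. So a function $u\in B(\Gamma/L,\IK)$ fixed by $\Gamma_s$ is a bounded function on $T(s)$. Enlarging $s$ composes this function with a restriction map, and $\gamma\in\Gamma$ transports it to $T(\gamma s)$.

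For $\IK=\IR$, let $(F_k)$ be a F{\o}lner sequence of $(\IQ,+)$, and fix a limit along the cofinite filter on $\IN$. Let $m(u)$ be the limit of the average of $u(y\res s+\delta z)$ over $z\in (F_k)^s$. This does not depend on $s$. By the F{\o}lner property, it does not change if $y\res s$ is replaced by another primitive. So $m$ is an invariant mean.

\subsubsection{There are means at each prime place}
Let $\pl(\IK)=p$. For a set $T$, let $D(T)$ be the group of functions $\nu:T\to\IZ_p$ which, for each $k$, have only finitely many values outside $p^k\IZ_p$. Such a function has a total mass, and it can be pushed forward along any map. We construct elements $\nu_s\in D(T(s))$ of mass $1$ which are compatible with restrictions and with isomorphisms between the structures $(s,<,c)$. The convergent sum
\[m(u)=\sum_{t\in T(s)}\nu_s(t)u(t)\]
then defines an invariant mean.

The sets $\IQ^{n+1}/\IQ$ form the nerve of the group $\IQ$. Let $D^0$ and $D^1$ be the simplicial sets formed by the elements of $D(\IQ^{n+1}/\IQ)$ of mass $0$ and of mass $1$. Then $D^0$ is a simplicial abelian group, and $D^0/pD^0$ computes the reduced homology of the group $\IQ$ with coefficients in $\IF_p$. This homology is zero: as $\IQ$ is an increasing union of infinite cyclic groups, its reduced integral homology is $\IQ$ in degree $1$ and $0$ elsewhere.

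Hence every cycle of $D^0$ has the form $\partial b+pz$, and $z$ is again a cycle because $D^0$ has no torsion. Iterating and summing the resulting $p$-adic series, we see that every cycle is a boundary. Now a simplicial abelian group is a Kan complex whose homotopy groups are the homology groups of its chain complex. Moreover, every map from $\partial\Delta^n$ to a Kan complex with trivial homotopy extends to $\Delta^n$ (see \cite[Chapters~I and~III]{GJ}). So $D^0$ has this extension property. So does $D^1$, which is its translate by the Dirac mass at $0$.

We define $\nu_s$ by induction on $\#s$. If $\#s=1$, then $T(s)$ is a point. For $\#s=n+1\ge2$ it suffices to treat one set $s$ of each isomorphism type, since ordered finite structures are rigid. Under the identifications $T(s')=\IQ^{s'}/\IQ$ for $s'\subseteq s$, the elements $\nu_{s\setminus\{a\}}$, $a\in s$, form a map $\partial\Delta^n\to D^1$. Let $\nu_s$ be an extension of this map to $\Delta^n$. This completes the proof of Proposition~\ref{prop:groups}. \qed

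\section{Invariant means imply the Ingleton axioms in a model of $\ZF$}\label{sec:transfer}
We replace atoms by sets of generic subsets of a cardinal, in the classical way. Step~1 in the proof of Theorem~\ref{theo:transfer} combines the maximality argument of Halpern and L\'evy \cite{HL71} with Harrington's forcing proof of the Halpern-L\"auchli theorem (see \cite{Do}). Harrington's method, with an enlargement of the index set as in Lemma~\ref{lem:theta}, was applied to $\BPI$ in generalized Cohen models by Ransom \cite{Ra}; see also \cite{KS,St23}. In this section $p,q,r$ denote forcing conditions.

\subsection{The symmetric model}
Let $V$ be a countable transitive model of $\ZFC$. In $V$, fix a group $\Gamma$ of permutations of a set $A$ with $|A|\le2^{\aleph_0}$, a regular cardinal $\kappa>2^{\aleph_0}$, and a cardinal $\theta\ge\kappa$. Put $J=A\times\theta$, and write $\bar e$ for the projection to $A$ of a set $e\subseteq J$.

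A condition is a function $p:J\to2^{<\kappa}$ such that $\dom p:=\{j:p(j)\ne\varnothing\}$ has size $<\kappa$. We write $q\le p$ if $q(j)\supseteq p(j)$ for all $j$, and we obtain $p\res e$ by emptying the values outside $e$. This forcing is $\kappa$-closed. A generic filter $G$ gives distinct elements $x_j\in2^\kappa$, and we put $X_a=\{x_{(a,\xi)}:\xi<\theta\}$.

Let $\Pi$ be the group of permutations of $J$ which, for some $g\in\Gamma$, map each \emph{block} $\{a\}\times\theta$ onto $\{ga\}\times\theta$. Let $\Pi^0$ be the subgroup preserving every block. For $g\in\Gamma$, put $\hat g(a,\xi)=(ga,\xi)$. A small set $e\subseteq J$ \emph{supports} a name if $\Pi_e$ fixes this name. The values of the names which hereditarily have small supports form a model $M_\theta$ of $\ZF$, with $V\subseteq M_\theta\subseteq V[G]$ (see \cite[Chapter~5]{Je73}). We write $M=M_\kappa$.

If $e$ is small and $q\le p\res e$, then some element of $\Pi^0_e$ moves $p$ to a condition compatible with $q$. This gives the usual restriction principle:
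\begin{itemize}
\item[(R)] \emph{If $p$ forces a statement whose names are fixed by $\Pi^0_e$, then $p\res e$ forces it too.}
\end{itemize}

\begin{lemma}\label{lem:theta}
The truth in $M_\theta$ of a sentence with parameters in $V$ depends neither on $G$ nor on $\theta$.
\end{lemma}
\begin{proof}
Independence of $G$ follows from (R). In this proof, tuples are injective and indexed by small ordinals. Let $t$ map each tuple $(x_{j_i})_i$ to the $\Gamma$-orbit of the sequence of first coordinates of the $j_i$. Then $t\in M_\theta$. We show that $V$ and $t$ determine $M_\theta$.

Define \emph{codes} recursively in $V$: a code is a set of triples $(d,\Omega,\vec q\,)$, where $d$ is a code, $\Omega$ is an orbit of small sequences from $A$, and $\vec q$ is a sequence from $2^{<\kappa}$ of the same length. For $\vec x\in\dom t$, put
\[\val(c,\vec x)=\{\val(d,\vec y):(d,\Omega,\vec q\,)\in c,\ \vec y\text{ extends }\vec x,\ t(\vec y)=\Omega,\ \forall i\ q_i\subseteq y_i\}.\]
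All these values belong to $M_\theta$.

Conversely, let $\dot u$ be a hereditarily symmetric name supported by a tuple $\vec\jmath$. Define $c(\dot u,\vec\jmath\,)$ as the set of triples $(c(\dot w,\vec k),\Omega,(p(k_i))_i)$ such that $\dot w$ occurs in $\dot u$, the tuple $\vec k$ extends $\vec\jmath$ and supports $\dot w$, $\Omega$ is the orbit of its first coordinates, and $p=p\res\vec k$ forces $\dot w\in\dot u$. Note that $c(\pi\dot u,\pi\vec\jmath\,)=c(\dot u,\vec\jmath\,)$ for $\pi\in\Pi$. By induction, $\dot u^G=\val(c(\dot u,\vec\jmath\,),x_{\vec\jmath})$. The inclusion $\subseteq$ follows from (R). For the other one, suppose that $\vec y=x_{\vec l}$ matches the triple given by $\dot w,\vec k,p$. Some $\pi\in\Pi$ sends $\vec k$ to $\vec l$, and it fixes $\vec\jmath$. Then $\pi p\in G$ forces $\pi\dot w\in\dot u$, and $(\pi\dot w)^G=\val(c(\dot w,\vec k),\vec y)$.

Now collapse $\theta$ to $\kappa$ by $\kappa$-closed forcing. Our sets of conditions for $\theta$ and for $\kappa$ do not change, and a bijection $\theta\to\kappa$ makes them isomorphic. A filter generic over the collapsed model and its image are both generic over $V$, and they give the same function $t$. For these two filters, $M_\theta=M_\kappa$.
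\end{proof}

\subsection{A partition lemma}
Given a cardinal $\mu\ge2^{<\kappa}$, put $\theta_0=\mu$ and $\theta_{i}=(2^{\theta_{i-1}})^+$.

\begin{lemma}\label{lem:partition}
Let $U_{i,\xi}$ $(1\le i\le n,\ \xi<\theta_i)$ be pairwise disjoint small subsets of $J$. For each $y\in\prod_{i=1}^n\theta_i$, let $p_y$ be a condition and let $c_y<\mu$. There are infinite sets $Y_i\subseteq\theta_i$ such that for all $y,y'\in\prod Y_i$:
\begin{enumerate}
\item $c_y=c_{y'}$, and $p_y$ is compatible with $p_{y'}$;
\item $\dom p_y\cap U_{i,\xi}=\varnothing$ whenever $\xi\in Y_i\setminus\{y_i\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $y=(z,\xi)$ with $\xi<\theta_n$. Let $D_\xi$ be the union of $U_{n,\xi}$, of all $U_{i,\eta}$ with $i<n$, and of the sets $\dom p_{z,\xi}$ for all $z$. It has size at most $\theta_{n-1}$. By the $\Delta$-system lemma, $\theta_n$ of the sets $D_\xi$ have the same pairwise intersection $D$. Discard the indices $\xi$ for which $U_{n,\xi}$ meets $D$; there are at most $\theta_{n-1}$ of them. There are at most $2^{\theta_{n-1}}$ possibilities for the data
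\[(c_{z,\xi})_z,\qquad(p_{z,\xi}\res D)_z,\qquad\{(z,z'):p_{z,\xi}\text{ is compatible with }p_{z',\xi}\}.\]
So these data are constant on an infinite set $Y_n$ of remaining indices. Fix $\xi^*\in Y_n$, and apply the induction hypothesis to $(p_{z,\xi^*},c_{z,\xi^*})_z$ to get the other sets $Y_i$.

For $\xi\ne\xi'$, the domains of $p_{z,\xi}$ and $p_{z',\xi'}$ meet only inside $D$, where these conditions agree with $p_{z,\xi^*}$ and $p_{z',\xi^*}$. For $\xi=\xi'$, compatibility is part of the data. This proves (1). Assertion (2) holds for $i<n$ because $U_{i,\eta}\subseteq D$, and for $i=n$ because $U_{n,\xi}\subseteq D_\xi\setminus D$.
\end{proof}

\subsection{From invariant means to linear forms}
\begin{theorem}\label{theo:transfer}
Let $v$ be a place and let $s_0\subseteq A$ be small. Assume that in every $\kappa$-closed forcing extension of $V$, the group $\Gamma_{s_0}$ is $\IK$-amenable for every scalar field $\IK$ of place $v$. Then, in $M$, $\I_{\IK}$ holds for every well-orderable scalar field $\IK$ of place $v$.
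\end{theorem}
\begin{proof}
By Lemma~\ref{lem:theta}, it suffices to fix $\mu\ge2^{<\kappa}$, to take $\theta=\sup_i\theta_i$, and to prove $\I_{\IK}$ in $M_\theta$ when the underlying set of $\IK$ is an ordinal $\le\mu$.

The field $\IK$ is still a scalar field in $V[G]$. Indeed, there are no new reals; and in $V[G]$, spherical completeness can be tested on sequences of balls, whose centres and radii form sequences belonging to $V$. Let $R$ be an admissible set for a semi-normed space $(E,N)$ in $M_\theta$. Choose hereditarily symmetric names for all these objects, with a common support $e$ such that $s_0\subseteq\bar e$. Choose $p_0\in G$ which forces the properties just listed. By (R) we may assume that $\dom p_0\subseteq e$. Also by (R), the valued field $\IK$ belongs to $V[G\res e]$. We work below $p_0$, and we put $H=\Pi^0_e$.

A \emph{rule} is a triple $(p,\dot x,\lambda)$ such that $p\le p_0$, the name $\dot x$ occurs in $\dot E$, $p$ forces $\dot x\in\dot E$, and $\lambda$ belongs to the underlying ordinal of $\IK$. A set $\Phi$ of rules gives a canonical name $\dot\Phi$ for $\{(\dot x^G,\lambda):(p,\dot x,\lambda)\in\Phi,\ p\in G\}$. Call $\Phi$ \emph{consistent} if $p_0$ forces that $\dot R\cup\dot\Phi$ is admissible. By Zorn's lemma in $V$, there is a maximal $H$-invariant consistent set $\Phi$.

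\medskip
\noindent\emph{Step 1: $p_0$ forces that $\dot\Phi$ is a solution of $\dot R$.}
It suffices to show that the domain of $\dot\Phi$ is forced to be $\dot E$. Since $\AC$ holds in $V[G]$, there is a name $\dot\varphi$, not necessarily symmetric, for a solution of $\dot R\cup\dot\Phi$.

Let $\dot x$ occur in $\dot E$, and let $p_1\le p_0$ force $\dot x\in\dot E$. Choose a small set $s\subseteq J\setminus e$ such that $e\cup s$ supports $\dot x$. Extending $p_1$, we may assume that the sequences $p_1(j)$, $j\in s$, are pairwise incomparable. Let $Q$ be the set of conditions $q\le p_1\res(e\cup s)$ with $\dom q\subseteq e\cup s$. These conditions are compatible with $p_1$, and by (R) they force $\dot x\in\dot E$. By density, it is enough to find a rule $(q,\dot x,\lambda)\in\Phi$ with $q\in Q$.

Let $\sigma$ be a finite partition of $s$. Call a sequence $h_1,\dots,h_m\in H$ \emph{$\sigma$-regular} if each set $\{j\in s:h_kj=h_lj\}$ is a union of pieces of $\sigma$. Call a pair $(q,\lambda)$, with $q\in Q$, \emph{$\sigma$-good} if for every such sequence, every common extension of $h_1q,\dots,h_mq$ forces that
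\begin{equation}\label{eq:good}
\dot R\cup\dot\Phi\cup\{(h_1\dot x,\lambda),\dots,(h_m\dot x,\lambda)\}\text{ is admissible.}
\end{equation}
This property persists when $q$ is extended in $Q$.

\smallskip
\noindent\emph{Claim. For every $p\in Q$ there is a $\sigma$-good pair $(q,\lambda)$ with $q\le p$.}

Let $s_1,\dots,s_n$ be the pieces of $\sigma$. For $\xi<\theta_i$, choose block-preserving injections $\iota_{i,\xi}:s_i\to J\setminus e$ with pairwise disjoint ranges $U_{i,\xi}$. For $y\in\prod\theta_i$, choose $\pi_y\in H$ extending $\bigcup_i\iota_{i,y_i}$, and choose $p_y\le\pi_yp$ forcing $\dot\varphi(\pi_y\dot x)=\lambda_y$ for some $\lambda_y$. The pair
\[\big((\pi_y^{-1}p_y)\res(e\cup s),\ \lambda_y\big)\]
takes at most $\mu$ values. Use it as the colour $c_y$ in Lemma~\ref{lem:partition}, and let $(q,\lambda)$ be its constant value on $\prod Y_i$.

Suppose that $h_1,\dots,h_m$ is $\sigma$-regular and that a common extension $r$ of the $h_kq$ forces the negation of \eqref{eq:good}. If $h_kj=h_lj'$ with $j,j'\in s$, then $r(h_kj)$ extends both $q(j)$ and $q(j')$. Hence $j=j'$, and $h_k$ and $h_l$ agree on the piece containing $j$. So the distinct maps among the $h_k\res s_i$ have disjoint ranges. The sets $Y_i$ are infinite, and $H$ fixes $\dot R$ and $\dot\Phi$. After applying an element of $H$, we may therefore assume that $h_k\res s=\pi_{y^k}\res s$, with $y^k\in\prod Y_i$. Then $h_k\dot x=\pi_{y^k}\dot x$.

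By (R), we may also assume that $\dom r\subseteq U:=e\cup\bigcup_kh_k[s]$. By Lemma~\ref{lem:partition}, the conditions $p_{y^k}$ are pairwise compatible and $p_{y^k}\res U=h_kq$. So $r$ and all the $p_{y^k}$ have a common extension. It forces that the set in \eqref{eq:good} is included in $\dot\varphi$, hence admissible. This contradiction proves the Claim.

\smallskip
There are at most $2^{\aleph_0}<\kappa$ partitions $\sigma$, and $Q$ is $\kappa$-closed. So there are $q\in Q$ and scalars $\lambda_\sigma$ such that $(q,\lambda_\sigma)$ is $\sigma$-good for every $\sigma$. Taking $m=1$ in \eqref{eq:good} shows that $q$, hence also $q\res e$, forces the family $(\lambda_\sigma)$ to be bounded. In $V[G\res e]$ there is a $\IK$-limit along the filter of refinement of partitions. Extend $q$ on $e$ so that $q\res e$ decides the limit $\lambda$ of $(\lambda_\sigma)$.

Any sequence $h_1,\dots,h_m$ is $\sigma$-regular for all sufficiently fine $\sigma$. Below all the $h_kq$, statement \eqref{eq:good} therefore holds for these $\lambda_\sigma$. It consists of inequalities of the form $|c\lambda_\sigma+d|\le t$, which pass to the limit. So $\Phi\cup\{(hq,h\dot x,\lambda):h\in H\}$ is consistent, and $(q,\dot x,\lambda)\in\Phi$ by maximality.

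\medskip
\noindent\emph{Step 2: averaging.}
Put $\Gamma'=\Gamma_{\bar e}$. The group $\Pi_e$ is generated by its normal subgroup $H$ and the $\hat g$ with $g\in\Gamma'$. For such $g$, the name $\hat g\dot\Phi$ is fixed by $H$, and $p_0$ forces that its value $\varphi_g$ is a solution of $R$. For $x\in E$, put $u_x(g)=\varphi_g(x)$.

Let $x=\dot x^G$, and let $e'\supseteq e$ support $\dot x$. If $u_x(g)=\lambda$, then by (R) some $p\in G$ with $\dom p\subseteq e'$ forces $(\hat g\dot\Phi)(\dot x)=\lambda$. If $\gamma\in\Gamma'$ fixes the projection of $e'$ pointwise, then $\hat\gamma$ fixes $p$ and $\dot x$, so $u_x(\gamma g)=\lambda$. Thus $u_x(g)$ depends only on the restriction of $g^{-1}$ to a small set. There are fewer than $\kappa$ such restrictions, so $u_x\in V$. As $|u_x|\le N(x)$, the function $u_x$ belongs to the space $B(\Gamma',\IK)$ of $V[G\res e]$.

By the hypothesis and Lemma~\ref{lem:amen}\eqref{it:open}, this space has an invariant mean $m$ in $V[G\res e]$. Take a name $\dot m$ which involves only coordinates in $e$ and is forced by $p_0$ to be such a mean. The map $\psi(x)=m(u_x)$ is a solution of $R$. Let $\Psi$ be the set of rules $(p,\dot x,\lambda)$ such that $p$ forces
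\[\dot m\big(g\mapsto(\hat g\dot\Phi)(\dot x)\big)=\lambda.\]
This set is invariant under $H$. For $\gamma\in\Gamma'$, applying $\hat\gamma$ replaces the family $(\hat g\dot\Phi)_g$ by a left translate, so $\Psi$ is invariant under $\hat\gamma$ too. Hence $\dot\Psi$ is hereditarily symmetric, and $\psi=\dot\Psi^G\in M_\theta$.
\end{proof}

\subsection{From linear forms to invariant means}
Assume now that $A$ is a disjoint union of nonempty countable sets $A_i$, $i\in I$, where $I$ is not small, and that $\Gamma=\bigoplus_i\Gamma^i$, with $\Gamma^i$ acting on $A_i$. Put $T_i=\{X_a:a\in A_i\}$. The family $(T_i)_{i\in I}$ belongs to $M$.

\begin{lemma}\label{lem:converse}
\begin{enumerate}
\item\label{it:mean} Suppose that, in $M$, $\IK$ is a well-orderable scalar field and $\I_{\IK}$ holds. Then, in $V[G]$, $B(A_i,\IK)$ has a $\Gamma^i$-invariant mean for all $i$ outside a small set.
\item\label{it:choice} If $I'\in V$ is a subset of $I$ which is not small, and $\Gamma^i$ has no fixed point for $i\in I'$, then $(T_i)_{i\in I'}$ has no choice function in $M$.
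\item\label{it:finite} No function in $M$ selects a nonempty finite subset of each $\bigcup T_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:mean} Take an ordinal as the underlying set of $\IK$. In $M$, give $\bigoplus_i\ell^\infty(T_i,\IK)$ the maximum norm, or the sum norm if $\IK=\IR$. The set $\{(1_{T_i},1):i\in I\}$ is admissible. Let $f$ be a solution, with a name supported by $e$, and let $A_i$ be disjoint from $\bar e$. Each $u\in B(A_i,\IK)$ belongs to $V$. It gives a function $u^*:X_a\mapsto u(a)$ in $M$, whose canonical name is fixed by $\Pi^0$. So $u\mapsto f(u^*)$ is a mean, and by (R) the value $f(u^*)$ is decided by some $p\in G$ with $\dom p\subseteq e$. For $\gamma\in\Gamma^i$, the permutation $\hat\gamma$ fixes $p$ and $\dot f$, and it sends the name of $u^*$ to that of $(\gamma u)^*$. Hence the mean is invariant.

\eqref{it:choice} In the same way, if $e$ supports $\dot f$ and $A_i\cap\bar e=\varnothing$, then $f(i)=X_a$ implies $f(i)=X_{\gamma a}$ for all $\gamma\in\Gamma^i$.

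\eqref{it:finite} Let $e$ support $\dot f$, let $A_i\cap\bar e=\varnothing$, and let $p$ force $\dot f(i)=\{\dot x_j:j\in F\}$ with $F\subseteq A_i\times\theta$ finite and nonempty. Exchange some $j\in F$ with an index of the same block outside $F\cup\dom p$. This gives a condition compatible with $p$ which forces a different value.
\end{proof}

\section{In $\ZF$, every set of places can occur}\label{sec:main}
\subsection{The independence theorem}
\begin{theorem}\label{theo:main}
Let $V$ be a countable transitive model of $\ZFC$, let $S\in V$ be a set of places, and let $\alpha\in V$ be an ordinal. There is a symmetric extension $M$ of $V$, satisfying $\ZF$, such that:
\begin{enumerate}
\item $M$ has the same reals and the same sets of rank $<\alpha$ as $V$;
\item in $M$, for every well-orderable scalar field $\IK$, the axiom $\I_{\IK}$ holds if and only if $\pl(\IK)\in S$; in particular, $\HB$ holds if and only if $\infty\in S$;
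\item $\ACfin$ fails in $M$, and hence so do $\BPI$ and $\AC$.
\end{enumerate}
If $0,\infty\in S$, there is also a model satisfying \textup{(1)}, \textup{(2)} and $\DC+\neg\AC$.
\end{theorem}
\begin{proof}
Let small mean finite. Take as components $(A_i,\Gamma^i)$ one copy of $(A^p,\Gamma^p)$ for each prime $p$, together with $\aleph_0$ copies of $(A^v,\Gamma^v)$ for each place $v\notin S$. Let $M$ be the model of Section~\ref{sec:transfer} for their direct sum, with $\kappa>|V_\alpha|$. Then (1) holds by $\kappa$-closure. A $\kappa$-closed forcing does not change the automorphism groups of countable structures. So Proposition~\ref{prop:groups} applies to the same groups in each such extension of $V$.

Let $v\in S$. If $v$ is prime, let $s_0$ be the only copy of $A^v$; otherwise let $s_0=\varnothing$. By Proposition~\ref{prop:groups} and Lemma~\ref{lem:amen}\eqref{it:sum}, the group $\Gamma_{s_0}$ is $\IK$-amenable whenever $\pl(\IK)=v$. So Theorem~\ref{theo:transfer} applies. If $v\notin S$, infinitely many components have no invariant mean at the place $v$. By Lemma~\ref{lem:converse}\eqref{it:mean}, $\I_{\IK}$ then fails for every well-orderable $\IK$ of place $v$. This proves (2). Assertion (3) is Lemma~\ref{lem:converse}\eqref{it:choice} for the finite components.

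Now assume that $0,\infty\in S$, and let small mean at most countable. Take $\aleph_1$ one-point components, and $\aleph_1$ copies of $(A^p,\Gamma^p)$ for each prime $p\notin S$. These components are finite, so Proposition~\ref{prop:groups} holds for them with this meaning of small. We get (1) and (2) as before, with $s_0=\varnothing$. By Lemma~\ref{lem:converse}\eqref{it:finite}, $\AC$ fails. Finally, an $\omega$-sequence of elements of $M$ in $V[G]$ is given by a sequence of hereditarily symmetric names. This sequence of names lies in $V$ and has a countable support. Hence $M$ is closed under the $\omega$-sequences of $V[G]$, and it satisfies $\DC$.
\end{proof}

In the following corollaries, $\ZF$ is assumed to be consistent.

\begin{corollary}\label{coro:notAC}
In $\ZF$, consider the conjunction of $\HB$, of the Ingleton axioms for all well-orderable fields, and of ``$\IR$ is well-orderable''. It does not imply $\ACfin$, and together with $\DC$ it does not imply $\AC$.
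\end{corollary}
\begin{proof}
Take for $S$ the set of all places.
\end{proof}

In particular, the extension of linear forms on all vector spaces over $\IQ$, $\IR$ and $\IC$ does not imply $\AC$ in $\ZF$.

\begin{corollary}\label{coro:relations}
Let $\IK$ range over the finite fields, the trivially valued field $\IQ$, the finite extensions of the fields $\IQ_p$ and $\IF_p((t))$, and $\IR$. In $\ZF$, two axioms $\I_{\IK}$ with the same place are equivalent, and every provable propositional relation between the $\I_{\IK}$ follows from these equivalences. In particular:
\begin{enumerate}
\item for distinct primes $p$ and $q$, $\I_{\IQ_p}$ does not imply $\I_{\IQ_q}$, even with $\DC+\HB$;
\item there is a model in which all the $\I_{\IQ_p}$ hold, while both $\HB$ and the axiom for the trivially valued field $\IQ$ fail.
\end{enumerate}
\end{corollary}
\begin{proof}
The equivalences come from Theorem~\ref{theo:prime}. All these fields are well-orderable in the models of Theorem~\ref{theo:main}, which realize every assignment of truth values to the places.
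\end{proof}

This answers Questions (3) and (4) of \cite[Section~3.4]{Mo19} in the negative. Question (2) there asks whether $\I_{\IF_p}$ implies $\I_{\IK}$ for all $\IK$ of characteristic $p$, and whether $\I_{\IQ_p}$ implies $\I_{\IK}$ for all $\IK$ of characteristic $0$ and place $p$. Theorem~\ref{theo:prime} gives a positive answer for the fields which it covers. The next remark gives a negative answer in general.

\begin{remark}\label{rem:sharp}
In the models above, ``well-orderable'' cannot be omitted from (2). We adapt Blass's use of rational functions \cite{Bl84}. Work in $M$, and put $Z_i=\bigcup T_i$ and $Z=\bigcup_iZ_i$. Let $k$ be $\IF_p$, or $\IQ$ with the trivial or a $p$-adic absolute value. Let $\mathbb L$ be the Cauchy-completion of the field of rational functions $k(Z)$ for the Gauss absolute value. Let $\IK$ be the closed subfield generated by the differences $x-x'$ of variables lying in the same $Z_i$. It is complete with a discrete value group, hence spherically complete.

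Suppose that $f:\mathbb L\to\IK$ is $\IK$-linear, with $f(1)=1$ and $|f|\le|\cdot|$. Then $t_i=x-f(x)$ does not depend on $x\in Z_i$, and $|t_i|\le1$. The isometric automorphism which adds $1$ to each variable of $Z_i$ fixes $\IK$ and adds $1$ to $t_i$. So the residue of $t_i$, which is a rational function, depends on a nonempty finite set of variables from $Z_i$. This contradicts Lemma~\ref{lem:converse}\eqref{it:finite}. Hence $\I_{\IK}$ fails in $M$.
\end{remark}

\subsection{Some questions}
\begin{enumerate}
\item We have obtained $\DC$ only when $0,\infty\in S$. Is it compatible with every set $S$ of places?
\item Do the axioms $\I_{\IQ_p}$ together imply that there is a free ultrafilter on $\IN$? Such ultrafilters exist in all our models.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AH78} F.~G. Abramson and L.~A. Harrington, \emph{Models without indiscernibles}, J. Symbolic Logic 43 (1978), 572--600.
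\bibitem{Bl84} A.~Blass, \emph{Existence of bases implies the axiom of choice}, Contemp. Math. 31 (1984), 31--33.
\bibitem{Do} N.~Dobrinen, \emph{Forcing in Ramsey theory}, arXiv:1704.03898.
\bibitem{FF} F.~Fournier-Facio, \emph{Normed amenability and bounded cohomology over non-Archimedean fields}, arXiv:2011.04075.
\bibitem{GJ} P.~G. Goerss and J.~F. Jardine, \emph{Simplicial Homotopy Theory}, Birkh\"auser, 1999.
\bibitem{HL71} J.~D. Halpern and A.~L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, Proc. Sympos. Pure Math. 13, Part I (1971), 83--134.
\bibitem{HT13} P.~Howard and E.~Tachtsis, \emph{On vector spaces over specific fields without choice}, Math. Log. Q. 59 (2013), 128--146.
\bibitem{Ing52} A.~W. Ingleton, \emph{The Hahn-Banach theorem for non-Archimedean valued fields}, Proc. Cambridge Philos. Soc. 48 (1952), 41--45.
\bibitem{Je73} T.~Jech, \emph{The Axiom of Choice}, North-Holland, 1973.
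\bibitem{KS} A.~Karagila and P.~Schlicht, \emph{How to have more things by forgetting how to count them}, Proc. R. Soc. A 476 (2020).
\bibitem{KTV} T.~K\'atay, L.~M. T\'oth and Z.~Vidny\'anszky, \emph{The CSP dichotomy, the axiom of choice, and cyclic polymorphisms}, arXiv:2310.00514.
\bibitem{KPT} A.~S. Kechris, V.~G. Pestov and S.~Todorcevic, \emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. 15 (2005), 106--189.
\bibitem{Levy62} A.~L\'evy, \emph{Axioms of multiple choice}, Fund. Math. 50 (1962), 475--483.
\bibitem{Lu69} W.~A.~J. Luxemburg, \emph{Reduced powers of the real number system and equivalents of the Hahn-Banach extension theorem}, in: Applications of Model Theory to Algebra, Analysis, and Probability, Holt, Rinehart and Winston, 1969, 123--137.
\bibitem{Mo17} M.~Morillon, \emph{Linear extenders and the Axiom of Choice}, Comment. Math. Univ. Carolin. 58 (2017), 419--434.
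\bibitem{Mo19} M.~Morillon, \emph{Multiple Choices imply the Ingleton and Krein-Milman axioms}, arXiv:1901.04021.
\bibitem{NR77} J.~Ne\v set\v ril and V.~R\"odl, \emph{Partitions of finite relational and set systems}, J. Combin. Theory Ser. A 22 (1977), 289--312.
\bibitem{Pe98} V.~G. Pestov, \emph{On free actions, minimal flows, and a problem by Ellis}, Trans. Amer. Math. Soc. 350 (1998), 4149--4165.
\bibitem{Pi72} D.~Pincus, \emph{Independence of the prime ideal theorem from the Hahn Banach theorem}, Bull. Amer. Math. Soc. 78 (1972), 766--770.
\bibitem{Ra} B.~Ransom, \emph{On BPI in symmetric extensions, Part 1}, preprint, 2025.
\bibitem{Rooij} A.~C.~M. van Rooij, \emph{The axiom of choice in $p$-adic functional analysis}, Lecture Notes in Pure and Appl. Math. 137, Dekker, 1992.
\bibitem{Sch75} W.~H. Schikhof, \emph{Non-archimedean invariant means}, Compositio Math. 30 (1975), 169--180.
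\bibitem{St23} N.~Stefanovi\'c, \emph{Alternatives to the Halpern-L\"auchli theorem}, Ann. Pure Appl. Logic 174 (2023).
\end{thebibliography}
\end{document}
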